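\documentclass[a4paper]{article}
\usepackage{amssymb, amsmath, amsthm, cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pl}{\preccurlyeq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}\textbf{\large A Quantitative Form of the Criterion for the Existence of a Solvable $\pi$-Hall Subgroup}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textsc{Abstract}. For a finite group $G$ and a set of primes $\pi$, let $\delta_\pi(G)$ be the least $\pi$-part of the index of a solvable $\pi$-subgroup. We prove that $\delta_\pi(G)\le\prod_{\{r,s\}\subseteq\pi}\delta_{\{r,s\}}(G)^c$ for an absolute constant $c$, provided that $\{2,3\}\not\subseteq\pi$ or $G$ has a $\{2,3\}$-Hall subgroup. When the right-hand side is $1$, this is the criterion of Buturlakin and Khramova. We also characterize the sets $\pi$ for which the inequality holds in all finite groups, and show that for the other sets no bound of this kind exists.
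\bigskip

\section{Introduction}

Let $\pi$ be a set of primes and $G$ a finite group. We write $n_\pi$ for the largest divisor of an integer $n$ whose prime factors lie in $\pi$, and $\pi(G)$ for the set of primes dividing $|G|$. A $\pi$-subgroup $H$ of $G$ is a \textit{$\pi$-Hall subgroup} when $|G:H|_\pi=1$.

Z.~Arad and M.~Ward \cite{AW} proved P.~Hall's conjecture \cite{Hall} that the existence of $\{r,s\}$-Hall subgroups for all primes $r,s$ forces solvability, and V.N.~Tyutyanov \cite{Tyu} showed that the pairs containing $2$ suffice. A.A.~Buturlakin and A.P.~Khramova \cite{BK} extended the Arad--Ward theorem to every $\pi$: a group with $\{r,s\}$-Hall subgroups for all $r,s\in\pi$ has a solvable $\pi$-Hall subgroup. N.~Yang and A.A.~Buturlakin \cite{YB} then showed that the pairs may be replaced by the subsets of any fixed size $l$ with $2\le l<|\pi|$.

These theorems say nothing about a group whose largest $\{r,s\}$-subgroups fall slightly short of being Hall subgroups. Our aim is a statement that covers such groups too. Put
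$$\delta_\pi(G)=\min\{|G:H|_\pi : H\text{ is a solvable $\pi$-subgroup of }G\},$$
write $\delta_{r,s}$ for $\delta_{\{r,s\}}$, and let
$$D_\pi(G)=\prod_{r,s\in\pi,\ r<s}\delta_{r,s}(G).$$
Only pairs in $\pi(G)$ contribute to the product. The criterion of \cite{BK} says that $D_\pi(G)=1$ implies $\delta_\pi(G)=1$.

A subgroup of a group $S$ is \textit{intravariant} if its conjugacy class is invariant under $\Aut(S)$. Call a nonabelian simple group $S$ \textit{$\pi$-critical} if $\pi\cap\pi(S)=\{2,3\}$ and $S$ has $\{2,3\}$-Hall subgroups, none of which is intravariant.

\begin{theorem}\label{t:main} There is an absolute constant $c$ with the following property. Let $G$ be a finite group and $\pi$ a set of primes. If $\{2,3\}\not\subseteq\pi$, or $G$ has a $\{2,3\}$-Hall subgroup, or $G$ has no $\pi$-critical composition factors, then
\begin{equation}\label{e:main}\delta_\pi(G)\le D_\pi(G)^c.\end{equation}
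In every case $\delta_\pi(G)\le(2^kD_\pi(G))^c$, where $k$ is the number of $\pi$-critical factors in a composition series of $G$.
\end{theorem}

If $D_\pi(G)=1$, one of the first two conditions holds, so Theorem~\ref{t:main} contains the criterion of \cite{BK} for every $\pi$. If $\pi$ is the set of all primes, there are no $\pi$-critical groups, and we get a quantitative Arad--Ward theorem: every finite group $G$ has a solvable subgroup of index at most $D_\pi(G)^c$. For finite $\pi$, Hall's theorem gives the reverse bound $D_\pi(G)\le\delta_\pi(G)^{|\pi|-1}$, so polynomial growth is the right order.

One would like to have $\delta_\pi(G)\le D_\pi(G)$ for all $G$ and $\pi$. This is false in two ways: the restriction concerning $\{2,3\}$ cannot be dropped, and the exponent cannot be $1$.

\begin{theorem}\label{t:sharp} $(1)$ Suppose that $\pi\ne\{2,3\}$ and that a $\pi$-critical group exists; this is so for every finite $\pi$ properly containing $\{2,3\}$. Then there are finite groups $G$ with $\delta_\pi(G)$ arbitrarily large, $\delta_{2,3}(G)\le9$, and $\delta_{r,s}(G)=1$ for all other pairs in $\pi$.

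$(2)$ For $\pi=\{2,5,11\}$ the ratio $\delta_\pi(G)/D_\pi(G)$ is unbounded.
\end{theorem}

The two theorems give a dichotomy.

\begin{cor} If $\pi=\{2,3\}$ or there are no $\pi$-critical groups, then \eqref{e:main} holds for all finite groups. Otherwise $\delta_\pi(G)$ is not bounded by any function of $D_\pi(G)$. A finite set $\pi$ is of the second kind exactly when it properly contains $\{2,3\}$.
\end{cor}

We do not determine the best value of $c$. A quantitative passage from two primes to many, for abelian subgroups and under different hypotheses, is due to I.~Mundet i Riera and A.~Turull \cite{MT}.

The proof of Theorem~\ref{t:main} has two steps. Let $\delta^*_\pi(S)$ be the minimum of $|S:X|_\pi$ over the intravariant solvable $\pi$-subgroups $X$ of $S$. The first step uses the Frattini argument in the manner of S.A.~\v Cunihin and F.~Gross; compare \cite{Gross86,BK,RV14}.

\begin{prop}\label{p:red} For every finite group $G$ we have $\delta_\pi(G)\le\prod\delta_\pi^*(S)$, where $S$ runs over the nonabelian factors of a composition series. If $G$ has a $\{2,3\}$-Hall subgroup, the factors with $\pi\cap\pi(S)=\{2,3\}$ may be omitted.
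\end{prop}

The second step is the main one. It depends on the classification of finite simple groups.

\begin{prop}\label{p:simple} There is an absolute constant $c_1$ such that $\delta^*_\pi(S)\le(2D_\pi(S))^{c_1}$ for every nonabelian finite simple group $S$ and every set of primes $\pi$.
\end{prop}

For simple groups with $D_\pi(S)=1$ we also use \cite[Proposition 1.1]{BK}, so our argument is not an independent proof of that criterion.

Section 2 collects the tools. Sections 3 and 4 prove the two propositions, and Sections 5 and 6 prove the two theorems.

\section{Notation and Preliminaries}

Simple groups are nonabelian, and ``bounded'' means bounded by an absolute constant. We abbreviate $n_{\{r,s\}}$ to $n_{r,s}$. By Burnside's theorem all $\{r,s\}$-groups are solvable. For $x,y\ge1$ we write
$$x\pl y\quad\text{if}\quad x\le(2y)^C\text{ for an absolute constant }C.$$
This relation is transitive, and a bounded number of such relations may be multiplied. The next lemma deals with longer products.

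\begin{lemma}\label{l:prod} Let $t$ run over a finite set of primes. If $x_t$ is a power of $t$, $y_t$ is a positive integer, and $x_t\pl y_t$ for all $t$, then $\prod x_t\pl\prod y_t$.
\end{lemma}

\begin{proof} If $y_t\ge2$, then $x_t\le y_t^{2C}$. The remaining $x_t$ are pairwise coprime and at most $2^C$, so their product is bounded.
\end{proof}

Sylow subgroups and their normalizers are intravariant, and so are the Hall subgroups of a solvable intravariant subgroup. If $X$ is intravariant in $S$ and $Q$ is a Sylow subgroup of $N_S(X)$, then $XQ$ is intravariant. We need the following known results.

\begin{lemma}\label{l:hall} Let $G$ be a finite group and $S$ a finite simple group.

$(1)$ \emph{\cite[Theorem A1]{Hall}} Two $\pi$-Hall subgroups of $G$ having Sylow towers for the same ordering of $\pi$ are conjugate. Hence a Hall subgroup with a Sylow tower is intravariant.

$(2)$ \emph{\cite{Gross87}} If $2\notin\pi$, any two $\pi$-Hall subgroups of $G$ are conjugate.

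$(3)$ \emph{(\cite[Section 5]{RV06}; see the classification in \cite{VR11}.)} For a prime $s\ge5$, every $\{2,s\}$-Hall subgroup of $S$ has a Sylow tower.

$(4)$ \emph{\cite[Proposition 1.1]{BK}} If $|\pi\cap\pi(S)|\ge3$ and $D_\pi(S)=1$, then $S$ has an intravariant solvable $\pi$-Hall subgroup.

$(5)$ \emph{\cite[Theorem 1]{RV14}} If $G$ has a $\pi$-Hall subgroup and $N\trianglelefteq G$, then $G=NN_G(X)$ for some $\pi$-Hall subgroup $X$ of $N$.
\end{lemma}

\begin{lemma}\label{l:jordan} A finite solvable subgroup $H$ of $GL_d(\overline{\mathbb F}_p)$ with $O_p(H)=1$ has an abelian normal $p'$-subgroup of index at most $9^d$.
\end{lemma}

\begin{proof} The group $H$ is faithful on the direct sum of the composition factors of the natural module. By the Fong--Swan theorem it embeds in $GL_d(\mathbb C)$. By \cite{Dor} it then has an abelian normal subgroup of index at most $2^{4d/3-1}3^{10d/9-1/3}<9^d$. This is a $p'$-group because $O_p(H)=1$.
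\end{proof}

Write a simple group of Lie type in characteristic $p$, other than the Tits group, as $S=\mathbf G^F/Z(\mathbf G^F)$ with $\mathbf G$ simple and simply connected. Then $|\mathbf G^F|_{p'}=\prod_\Phi\Phi(q)^{a(\Phi)}$, where the $\Phi$ are cyclotomic polynomials and $a(\Phi)\ge1$. For the Suzuki and Ree groups, $q^2$ is an odd power of $p$, and the $\Phi$ are $x^2-1$ and the irreducible factors over $\mathbb Q(\sqrt p)$ of the other cyclotomic polynomials involved.

An $F$-stable torus of dimension $l$ has order polynomial $\prod\Phi^{b(\Phi)}$ with $b(\Phi)\le a(\Phi)$ and $\sum b(\Phi)\deg\Phi=l$. It is a \textit{Sylow $\Phi$-torus} if this polynomial is $\Phi^{a(\Phi)}$.

\begin{lemma}\label{l:tori} Sylow $\Phi$-tori $\mathbf T$ exist, and the image of $\mathbf T^F$ in $S$ is intravariant.
\end{lemma}

\begin{proof} They exist and are $\mathbf G^F$-conjugate by \cite{BM}. The group $\Aut(S)$ is generated by automorphisms induced by bijective endomorphisms of $\mathbf G$ commuting with $F$ \cite[Section 2.5]{GLS}. These preserve the order polynomials of tori.
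\end{proof}

\begin{lemma}\label{l:sym} Let $r<s$ be primes and $H$ an $\{r,s\}$-subgroup of $\Sym_n$.

$(1)$ If $s\ge5$, then $|H|_s\le|\Sym_n:H|_r^6$.

$(2)$ In all cases $(n!)_s\pl|\Sym_n:H|_{r,s}$.
\end{lemma}

\begin{proof} (1) The inequality passes from $H_1\le\Sym_a$ and $H_2\le\Sym_b$ to $H_1\times H_2\le\Sym_{a+b}$, to $H_1\wr H_2\le\Sym_{ab}$, and to their subgroups. By induction we may assume that $H$ is primitive and that $s$ divides $|H|$. Then $n=t^k$ and $H\le AGL_k(t)$ with $t\in\{r,s\}$. A nonidentity element of $H$ moves more than $M=n-n/t-1$ points. So $\Sym_M$ acts semiregularly on the cosets of $H$, and $M!$ divides $|\Sym_n:H|$.

Let $t=s$. As $r\le s-2$, we have $((s-2)!)_r\ge r\lfloor(s-2)/r\rfloor\ge(s-1)/2\ge s^{1/3}$. Since $M\ge(s-2)s^{k-1}$, we get
$$(M!)_r^3\ge s^{s^{k-1}}\ge s^{k(k+1)/2}\ge|H|_s.$$
Let $t=r$. Since $s>r+1$ divides $|GL_k(r)|$, we have $k\ge3$. Then $\lfloor M/r\rfloor\ge2^{k-2}-1\ge k(k+1)/12$, so $(M!)_r^6\ge r^{k(k+1)/2}\ge|H|_s$.

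(2) For $s\ge5$ this follows from (1). A solvable subgroup of $\Sym_n$ has order at most $24^{(n-1)/3}$ by \cite{Dix}, while $(n!)_{2,3}\ge(2\sqrt3)^n/(6n^2)$. So for $s=3$ we have $|\Sym_n:H|_{2,3}\ge1.2^n/(6n^2)$, and $(n!)_3\le2^n$.
\end{proof}

\section{Reduction to the Simple Group Case}

\begin{lemma}\label{l:ext} Let $N\trianglelefteq G$.

$(1)$ $\delta_\pi(G)\ge\delta_\pi(N)\delta_\pi(G/N)$ and $D_\pi(G)\ge D_\pi(N)D_\pi(G/N)$.

$(2)$ If $X$ is a solvable $\pi$-subgroup of $N$ whose $N$-class is $G$-invariant, then $\delta_\pi(G)\le|N:X|_\pi\,\delta_\pi(G/N)$.

$(3)$ Let $N=S_1\times\dots\times S_n$ with $S_i$ simple. Suppose that each $S_i$ has a solvable $\pi$-subgroup $X_i$ with $|S_i:X_i|_\pi\le d$ whose $S_i$-class is $N_G(S_i)$-invariant. Then $\delta_\pi(G)\le d^n\delta_\pi(G/N)$.
\end{lemma}

\begin{proof} (1) Use $|G:H|=|G:HN|\,|N:H\cap N|$.

(2) Let $K/N$ be a largest solvable $\pi$-subgroup of $G/N$. Then $K=NN_K(X)$. Choose $L\le N_K(X)$ minimal with $K=NL$. Then $L\cap N$ lies in the Frattini subgroup of $L$, so $L$ is a solvable $\pi$-group. Hence $XL$ is a solvable $\pi$-group of order at least $|X|\,|K/N|$.

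(3) Take one $S_i$ from each $G$-orbit, and conjugate $X_i$ by a right transversal of $N_G(S_i)$ in $G$. The product of the $n$ resulting subgroups has a $G$-invariant $N$-class, so (2) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:red}] Use induction on $|G|$, and let $N$ be a minimal normal subgroup. If $G$ has a $\{2,3\}$-Hall subgroup, so does $G/N$. If $N$ is abelian, apply Lemma~\ref{l:ext}(2) to $O_\pi(N)$. If $N\cong S^n$ with $S$ simple, apply Lemma~\ref{l:ext}(3) with $d=\delta_\pi^*(S)$. If moreover $\pi\cap\pi(S)=\{2,3\}$ and $G$ has a $\{2,3\}$-Hall subgroup, Lemmas~\ref{l:hall}(5) and~\ref{l:ext}(2) give $\delta_\pi(G)\le\delta_\pi(G/N)$.
\end{proof}

\section{The Proof of Proposition~\ref{p:simple}}

We must show that $\delta_\pi^*(S)\pl D_\pi(S)$. Finitely many groups may be ignored, so let $S$ be alternating or of Lie type, and not the Tits group.

Call a pair $\{r,s\}\subseteq\pi(S)$ \textit{distant} if
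$$\min(|S|_r,|S|_s)\le(2\delta_{r,s}(S))^{c_0},$$
where the absolute constant $c_0$ is large enough for the proofs of Lemmas~\ref{l:exc} and~\ref{l:pairs}. Starting from $\pi\cap\pi(S)$, repeatedly choose a distant pair and delete its member with the smaller Sylow subgroup. We reach a set $\sigma$ without distant pairs. No pair is used twice, so $|S|_{\pi\setminus\sigma}\pl D_\pi(S)$ by Lemma~\ref{l:prod}. Also $\delta^*_\pi(S)\le|S|_{\pi\setminus\sigma}\,\delta^*_\sigma(S)$ and $D_\sigma(S)\le D_\pi(S)$. In view of Sylow's theorem we may therefore assume that
\begin{center}$\pi\subseteq\pi(S)$, \ $|\pi|\ge2$, \ and $\pi$ contains no distant pair.\end{center}

Let $S=\Alt_n$ and $r=\min\pi$. By Lemma~\ref{l:sym}(2), $|S|_s\pl\delta_{r,s}(S)$ for $s\in\pi\setminus\{r\}$. By Lemma~\ref{l:prod}, a Sylow $r$-subgroup gives the required bound.

From now on $S$ is of Lie type in characteristic $p$.

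\subsection*{The characteristic lies in $\pi$}

A $\pi$-Hall subgroup of a Borel subgroup $B$ is solvable and intravariant. So the case $p\in\pi$ follows from Lemma~\ref{l:prod} and the next lemma.

\begin{lemma} For every prime $r\ne p$ we have $|S:B|_r\pl\delta_{p,r}(S)$.
\end{lemma}

\begin{proof} Let $H$ be a largest $\{p,r\}$-subgroup and $\delta=|S:H|_{p,r}$. Let $P$ be minimal among the parabolic subgroups containing $H$, with $P=S$ allowed. We may take $B\le P$. Let $\overline H$ be the image of $H$ in $L=P/O_p(P)$. The group $L_0=O^{p'}(L)$ is a central product of groups of Lie type $L_i\trianglelefteq L$ \cite[Section 2.6]{GLS}. Let $Y_i$ be the projection of $\overline H\cap L_0$ to $X_i=L_i/Z(L_i)$. Then
$$\prod_i|X_i:Y_i|_p\le\delta.$$
By the Borel--Tits theorem \cite[Section 3.1]{GLS} and the minimality of $P$, the group $\overline H$ normalizes no nontrivial $p$-subgroup of $L$. Hence $O_p(Y_i)=1$.

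Call $X_i$ \textit{small} if $|Y_i|_p^2>|X_i|_p$. Embed $X_i$ in $PGL_d(\overline{\mathbb F}_p)$, where $d$ is the natural dimension for a classical group and $d\le248$ otherwise. Lemma~\ref{l:jordan}, applied to the preimage of $Y_i$ in $SL_d(\overline{\mathbb F}_p)$, gives $|Y_i|_p\le9^d$. On the other hand $2^{d^2}\pl|X_i|_p$ and $|X_i|\le|X_i|_p^3$. So the small factors have bounded order, and the others satisfy $|X_i|\le|X_i:Y_i|_p^6$.

Let $P_1$ be the parabolic subgroup between $B$ and $P$ that corresponds to the small factors. Then $|P:P_1|\le\delta^6$ and $|S:P|_r\le\delta$, so $|S:P_1|_r\le\delta^7$. It remains to show that $|P_1:B|_r\pl\delta$.

The index $|P_1:B|$ divides the product of the orders of the small factors. So we may assume that $r$ is bounded and that $S$ is classical of large dimension $n$. Then $|P_1:B|\pl2^n$. The group $P_1$ is the stabilizer of a flag, and all blocks of its Levi complement have bounded dimension. Hence some $j$ of the general linear blocks have equal dimension, with $n/j$ bounded. The normalizer of the Levi complement in $S$ induces at least $\Alt_j$ on these blocks. As $r\ne p$, this gives $|S:P_1|_r\ge|\Alt_j|_r\ge2^{\lfloor j/r\rfloor-1}$. Thus $2^n\pl\delta$.
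\end{proof}

In the rest of this section $p\notin\pi$.

\subsection*{Exceptional groups}

\begin{lemma}\label{l:exc} If $S$ is exceptional, then $\delta^*_\pi(S)$ is bounded.
\end{lemma}

\begin{proof} Put $G=\mathbf G^F$. For $r\in\pi$ let $\Psi_r$ be a factor $\Phi$ of the order polynomial with $\Phi(q)_r$ largest. Only finitely many polynomials occur, and they are pairwise coprime, so their values have bounded greatest common divisors. Hence $|G|_r/\Psi_r(q)_r^{a(\Psi_r)}$ is bounded, and $|S|_r\pl\Psi_r(q)_r$.

Suppose that $\Psi_r\ne\Psi_s$ for some $r,s\in\pi$. By Lemma~\ref{l:jordan}, a largest $\{r,s\}$-subgroup of $G$ has an abelian subgroup of bounded index. An abelian $p'$-subgroup of $G$ normalizes an $F$-stable maximal torus $\mathbf T$ \cite[II.5.16]{SS}, and the Weyl group has bounded order. Thus $|G:\mathbf T^F|_{r,s}\pl\delta_{r,s}(S)$.

The order formulas show that $a(\Phi)\deg\Phi$ exceeds half the rank of $\mathbf G$ for every factor $\Phi$, with one exception: equality holds for $\Phi=x\pm1$ in ${}^3D_4(q)$. That group has no torus with order polynomial $(x^2-1)^2$. So the order polynomial of $\mathbf T$ has $b(\Psi_t)<a(\Psi_t)$ for some $t\in\{r,s\}$. Then $|S|_t\pl\Psi_t(q)_t\pl\delta_{r,s}(S)$ and the pair is distant, a contradiction.

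Hence all $\Psi_r$ equal one polynomial $\Phi$. By Lemmas~\ref{l:prod} and~\ref{l:tori}, the $\pi$-Hall subgroup of the subgroup of $S$ given by a Sylow $\Phi$-torus is as required.
\end{proof}

\subsection*{Classical groups}

Let $S$ be linear, unitary, symplectic or orthogonal, with natural module $V$ of dimension $n\ge2,3,4,7$ respectively. In the orthogonal case $q$ is odd if $n$ is odd. Let $I=I(V)$ be the full isometry group, and let $\Omega\trianglelefteq I$ be the quasisimple subgroup with $\Omega/Z(\Omega)=S$. In the linear case the form is zero and $\perp$ means a direct sum.

For a prime $t\ne p$ put $\bar t=t$ if $t$ is odd, and $\bar2=4$. We define the \textit{type} of $t$, a space $V(t)$ of dimension $d(t)$, and a cyclic torus $T(t)\le I(V(t))$.
\begin{itemize}
\item In the linear and unitary cases put $u=q$ and $u=-q$ respectively. The type is the order $e(t)$ of $u$ modulo $\bar t$. Here $d(t)=e(t)$ and $|T(t)|=|u^{e(t)}-1|$.
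\item In the other cases the type is $(e(t),\varepsilon(t))$, where $e(t)\ge1$ is least with $q^{e(t)}\equiv\varepsilon(t)=\pm1\pmod{\bar t}$. Here $d(t)=2e(t)$ and $|T(t)|=q^{e(t)}-\varepsilon(t)$. An orthogonal space $V(t)$ has sign $\varepsilon(t)$.
\end{itemize}
The torus acts semiregularly on nonzero vectors and is normal in the usual subgroup $M(t)=T(t).d(t)$ of $I(V(t))$. Put $R(t)=|T(t)|_t$. Let $m(t)=m(t,V)$ be the largest $m$ with $V\cong V(t)^m\perp V_0$. Then $\dim V_0\le d(t)$, and equality is possible only in the orthogonal case. For $V\cong V(t)^i\perp V''$ put
$$N(t,i)=(M(t)\wr\Sym_i)\times I(V'')\le I,\qquad N(t)=N(t,m(t)).$$
The following facts are standard and hold in every dimension; see \cite{Weir,CF} and \cite[Sections 4.8 and 4.10]{GLS}.

\smallskip
(a) $N(t)$ contains a Sylow $t$-subgroup of $I$. If $t$ is odd, then $d(t)$ divides $t-1$ and $|I|_t=R(t)^{m(t)}(m(t)!)_t$.

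(b) Let $t$ be odd. If $z\in I(W)$ has order $t$ and fixes no nonzero vector, then $W$ is an orthogonal sum of $z$-invariant copies of $V(t)$, on each of which $z$ has distinct eigenvalues. The normalizer of a nontrivial $t$-subgroup of $I(V(t))$ is conjugate to $M(t)$.

(c) Let $A\le I(W)$ be an abelian $p'$-group. Grouping the irreducible $A$-submodules by their kernels gives an orthogonal decomposition of $W$, whose summands are permuted by the normalizer of $A$. On each summand $A$ induces a cyclic group that is semiregular on nonzero vectors.

\smallskip
In the next four lemmas $r<s$ are primes different from $p$. Call $H\le I(W)$ \textit{primitive} if it does not permute the summands of any orthogonal decomposition with two or more nonzero summands. Put $\lambda(x)=2\log_2x\,(1+2\log_2x)$. The structural part of the next proof is the classical analysis of primitive solvable linear groups \cite{Sup}.

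\begin{lemma}\label{l:prim} Let $H$ be a primitive $\{r,s\}$-subgroup of $I(W)$ and $k=\dim W$.

$(1)$ If $t\in\{r,s\}$ and $I(W)$ has an elementary abelian $t$-subgroup of rank $\rho$, then $|I(W):H|_t\ge2^{\rho-4-\lambda(k)}$.

$(2)$ $H$ has an abelian normal $s$-subgroup $A$ with $|H:A|_s\le k2^{\lambda(k)}$. If $s$ exceeds an absolute constant $s_0\ge3$, then also $|H:A|_s\le|I(W):H|_{r,s}$.
\end{lemma}

\begin{proof} Let $U$ be a maximal abelian normal subgroup of $H$ and $Z=C_H(U)$. By (c), $U$ is cyclic and all its eigencharacters on $\overline W=W\otimes\overline{\mathbb F}_p$ are faithful. Let $E/U$ be maximal among the abelian subgroups of $Z/U$ that are normal in $H/U$. Then $Z(E)=U$. Moreover $C_H(E)=U$, since otherwise a minimal normal subgroup of $H/U$ inside $C_H(E)/U$ would enlarge $E/U$.

The group $E$ has class at most $2$, so its irreducible constituents on $\overline W$ have degree $f=|E:U|^{1/2}$. Thus every $U$-eigenspace has dimension at least $f$, and the prime divisors of $f$ divide $|U|$.

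An element $z\in C_Z(E/U)$ is determined modulo $U$ by the homomorphism $xU\mapsto[x,z]$ from $E/U$ to the cyclic group $U$. Hence $|Z:U|$ divides $f^2|\Aut(E/U)|$. So $|Z:U|\le2^{\lambda(f)}$, and its prime divisors are at most $f^2$. Also $H/Z$ embeds in $\Aut(U)$, which is a product of at most three cyclic groups. Thus elementary abelian subgroups of $H$ have rank at most $4+\lambda(f)$. Considering the orbits of the subgroup in (1) on the cosets of $H$, we obtain
\begin{equation}\label{e:rank}|I(W):H|_t\ge2^{\rho-4-\lambda(f)}.\end{equation}
This proves (1), as $f\le k$.

Put $A=O_s(U)$ and $g=f|H:Z|_s$. Then $|H:A|_s\le g2^{\lambda(g)}$. A Sylow $s$-subgroup $Q$ of $H$ permutes the $U$-eigenspaces in orbits of length $|H:Z|_s$, so $g\le k$. This gives the first bound in (2).

For the second we may assume $|H:A|_s>1$, so that $s\le g^2$. If $|H:Z|_s>1$, then $s$ divides $|U|$ because $r<s$, and we put $t=s$. Otherwise let $t$ be a prime divisor of $f$. In both cases $Q$ centralizes an element $z\in U$ of order $t$, so $z$ has an eigenspace of dimension at least $g$. If $t$ is odd, (b) shows that $I(W)$ has $t$-rank at least $g$. If $t=2$, its $2$-rank is at least $k/2\ge g/2$. By \eqref{e:rank}, $|I(W):H|_t\ge2^{g/2-4-\lambda(g)}$. This exceeds $g2^{\lambda(g)}$ when $s$, and hence $g$, is large.
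\end{proof}

Let $H\le I$ be an $\{r,s\}$-group permuting the summands of $V=W_1\perp\dots\perp W_l$. Let $H_j$ be the group induced on $W_j$ by its stabilizer. For each isometry class $w$, let $k_w$ be the number of summands in that class and $K_w\le\Sym_{k_w}$ the permutation group induced on them. Then $|H|$ divides $\prod|H_j|\prod|K_w|$, and $|I|$ is divisible by $\prod|I(W_j)|\prod k_w!$. Therefore
\begin{equation}\label{e:blocks}|I:H|_{r,s}\ge\prod_j|I(W_j):H_j|_{r,s}\prod_w|\Sym_{k_w}:K_w|_{r,s}.\end{equation}
If the number $l$ of nonzero summands is as large as possible, all $H_j$ are primitive.

\begin{lemma}\label{l:det} $\delta_{r,s}(I)\pl\delta_{r,s}(S)$.
\end{lemma}

\begin{proof} By Lemma~\ref{l:ext}, $\Omega$ has an $\{r,s\}$-subgroup $H_0$ with $|\Omega:H_0|_{r,s}=\delta=\delta_{r,s}(S)$. In the symplectic and orthogonal cases $|I:\Omega|\le4$. Otherwise $|I:\Omega|=|u-1|$, and we may assume that some $t\in\{r,s\}$ divides $u-1$.

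Take a decomposition for $H_0$ with $l$ maximal, and put $k=\dim W_1$. Let $H$ be generated by $H_0$ and all $\{r,s\}$-elements of $I$ that act as a scalar on each $W_j$. This is an $\{r,s\}$-group, and taking determinants shows that $|I:H|_{r,s}\le k\delta$. The group $H_1$ is primitive and $I(W_1)$ has $t$-rank at least $k$. By \eqref{e:blocks} and Lemma~\ref{l:prim}(1), $2^{k-4-\lambda(k)}\le k\delta$. Hence $k\pl\delta$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:abelian} Every $\{r,s\}$-subgroup $H$ of $I$ normalizes an abelian $s$-subgroup $A$ of $I$ with $|I:A|_s\pl|I:H|_{r,s}$.
\end{lemma}

\begin{proof} Put $\delta=|I:H|_{r,s}$ and take a decomposition with $l$ maximal. Choose $A_j\trianglelefteq H_j$ by Lemma~\ref{l:prim}(2) for one summand in each $H$-orbit, and transport it to the others by $H$. Then $H$ normalizes $A=\prod A_j$, and
$$|I:A|_s\le\delta\,\Pi,\qquad\text{where }\ \Pi=\prod_j|H_j:A_j|_s\prod_w|K_w|_s.$$
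If $s>s_0$, then $\Pi\le\delta^6$ by Lemmas~\ref{l:prim}(2) and~\ref{l:sym}(1) and by \eqref{e:blocks}.

Let $s\le s_0$. Lemma~\ref{l:prim}(2) and $(n!)_s\le2^n$ give $\Pi\pl2^n$, so it suffices to show that $2^n\pl\delta$. The $s$-rank of $I(W_j)$ is at least $\dim W_j/s_0-1$. By Lemma~\ref{l:prim}(1) there is an absolute constant $n_0$ such that $|I(W_j):H_j|_s\ge2^{\dim W_j/(2s_0)}$ whenever $\dim W_j>n_0$. By \eqref{e:blocks}, these summands have total dimension at most $2s_0\log_2\delta$. The other summands lie in at most $2n_0$ isometry classes $w$. For each of them $2^{k_w}\pl(k_w!)_s$ because $s$ is bounded, and $(k_w!)_s\pl\delta$ by Lemma~\ref{l:sym}(2) and \eqref{e:blocks}. Hence $2^n\pl\delta$.
\end{proof}

We can now describe the pairs that are not distant. Configurations (ii) and (iii) below also appear in Gross's description of Hall subgroups of odd order \cite{Gross95}.

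\begin{lemma}\label{l:pairs} Let $r,s\in\pi(S)$ and suppose that $\{r,s\}$ is not distant. Then
$$(m(s)!)_s\pl\delta_{r,s}(S),\qquad|I:N(s)|_r\pl\delta_{r,s}(S),$$
and one of the following holds:

\emph{(i)} $r$ and $s$ have the same type;

\emph{(ii)} $S$ is linear or unitary, $r$ is odd, $e(r)=r-1$, $R(r)=r$, and $e(s)\in\{1,r\}$;

\emph{(iii)} $S$ is orthogonal, $e(r)=e(s)$, $\varepsilon(r)\ne\varepsilon(s)$, and $V\cong V(r)\perp V(s)$.
\end{lemma}

\begin{proof} By Lemma~\ref{l:det} we may work with $\delta=\delta_{r,s}(I)$. Write $m=m(s)$ and $e=e(s)$. Let $H$ be a largest $\{r,s\}$-subgroup of $I$, and take $A$ from Lemma~\ref{l:abelian}. Decompose $V$ under $A$ as in (c). By (b), the summands other than $C_V(A)$ are isometric to $V(s)^{k_j}$, with $\sum k_j\le m$. By (a), a cyclic $s$-subgroup of $I(V(s)^k)$ has order at most $R(s)^{1+\lfloor\log_3k\rfloor}$. Note that
\begin{equation}\label{e:log}1+\lfloor\log_3k\rfloor\le2k/3\qquad(k\ge2).\end{equation}
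Let $i$ be the number of summands with $k_j=1$. Then $|A|\le R(s)^{i+2(m-i)/3}$. The group $H$ permutes these $i$ summands, so $|H|$ divides $|N(s,i)|$ by (b). Hence
\begin{equation}\label{e:two}R(s)^{m-i}(m!)_s\pl\delta,\qquad \ell:=|I:N(s,i)|_r\le\delta.\end{equation}
In particular $(m!)_s\pl\delta$. If $i\le2m/3$, then $|I|_s\pl\delta$ and the pair is distant. So $i>2m/3$.

Write $V=V'\perp V''$ with $V'\cong V(s)^i$, and put $n'=\dim V'$. Then
\begin{equation}\label{e:half}\dim V''\le(m-i+1)d(s)\le n',\end{equation}
and $\dim V''=n'$ only if $S$ is orthogonal and $i=m=1$. In particular $n'\ge n/2$.

In case (i), $N(s)=N(r)$ contains a Sylow $r$-subgroup of $I$. In case (iii), $r$ is odd and $m(r)=m(s)=1$, so $N(s)=M(s)\times I(V(r))$ again contains one. In case (ii), \eqref{e:two} suffices if $i=m$. If $i<m$, then $\dim V''\le2(m-i)r$, so $m(r,V'')\le3(m-i)$ and
$$|I:N(s)|_r\le\ell\,|I(V'')|_r\le\ell\,r^{6(m-i)}\le\ell\,R(s)^{6(m-i)}\pl\delta.$$

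Now suppose that none of (i)--(iii) holds. We show that $|I|_r\pl\ell$, so that the pair is distant, a contradiction. We have
$$\ell\ge|I(V'):M(s)\wr\Sym_i|_r\ge h^i,\qquad\text{where }\ h=|I(V(s)):M(s)|_r.$$
For odd $r$ put $R=R(r)$ and $x=n'/d(r)$. Then $|I|_r\le R^{2m(r)}\le R^{4x}$.

\smallskip
\textit{Case 1: $r$ is odd and divides $|T(s)|$.} By (b), $V(s)\cong V(r)^k$, and $k\ge2$ since the types differ. Here $|T(s)|_r=Rk_r$ and $d(s)_r=k_r$. So $h=R^{k-1}(k!)_r/k_r^2\ge R^{k-1}/k_r\ge R^{k/3}$ by \eqref{e:log}. As $ki=x$, we get $\ell\ge R^{x/3}$.

\smallskip
\textit{Case 2: $r$ is odd and does not divide $|T(s)|$.} Put $\mu=m(r)-m(r,V'')$. Then $\mu\ge m(r,V')\ge x-1$. If $\mu=0$, then $m(r,V')=0$ and $m(r,V'')\ge1$, so $n'\le d(r)\le\dim V''$, and \eqref{e:half} leads to (iii). Thus $\mu\ge1$ and $x\le\mu+1\le2\mu$.

Let $r^a$ be the $r$-part of $e$ and $r^v=|M(s)\wr\Sym_i|_r$. Then $\ell\ge R^\mu/r^v$ and
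$$a\le v<i\Bigl(a+\frac1{r-1}\Bigr)=\alpha\beta x,\qquad\alpha=\frac{a(r-1)+1}{e},\quad\beta=\frac{e(r)}{r-1}.$$
We have $\alpha,\beta\le1$. Moreover $\beta\le1/2$ unless $S$ is linear or unitary and $e(r)=r-1$. If $e\notin\{1,r\}$, then $\alpha\le5/9$, and $\alpha\le1/2$ when $a\le1$.

Suppose that $\beta=1$ and $e\in\{1,r\}$. Since (ii) fails, $R\ge r^2$. Also $v\le\lfloor x\rfloor=m(r,V')\le\mu$, so $\ell\ge R^{\mu/2}$.

Otherwise $v<5x/9$, and $v<x/2$ if $a\le1$. For $\mu\ge2$ this gives $v<5(\mu+1)/9\le5\mu/6$. For $\mu=1$ it gives $v\le1$, hence $a\le1$, hence $v=0$. In every event $\ell\ge R^{\mu/6}\ge R^{x/12}$.

\smallskip
\textit{Case 3: $r=2$.} Put $y=(q^2-1)_2\ge8$. Since $|I|_2\le y^{2n}$ and $y/4\ge y^{1/3}$, it suffices to show that $\ell\ge(y/4)^{n'/8}$.

Let $e\ge2$. In the linear and unitary cases $h=\prod_{k=1}^{e-1}(u^k-1)_2/e_2$, where $e_2\le2^{\lfloor e/2\rfloor}$ is the $2$-part of $e$. For $e\ge3$ this is at least $y^{\lfloor(e-1)/2\rfloor}$. For $e=2$ it equals $y/4$, because the types differ and so $u\equiv1\pmod4$. In the other cases $h\ge\prod_{k=1}^{e-1}(q^{2k}-1)_2/e_2\ge(y/2)^{e-1}$. So $h\ge(y/4)^{e/4}$ in all cases, and $\ell\ge h^i\ge(y/4)^{n'/8}$.

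Let $e=1$. Then $m\ge2$, so $i\ge2$. The types differ, so $|T(s)|_2=2$ and $|M(s)\wr\Sym_i|_2=2^{n'}(i!)_2$. By the order formulas, $|I(V'):M(s)\wr\Sym_i|_2$ equals $(y/4)^{\lfloor i/2\rfloor}$ in the linear and unitary cases, equals $(y/4)^i$ in the symplectic case, and is at least $(y/4)^{i-1}$ in the orthogonal case. Again $\ell\ge(y/4)^{n'/8}$.
\end{proof}

We finish the proof of Proposition~\ref{p:simple}. Lemma~\ref{l:pairs} applies to every pair in $\pi$.

Suppose that some pair $\{r,s\}$ satisfies (iii). Then $e(t)=n/4\ge2$ for every $t\in\pi$, so $t$ is odd and has the type of $r$ or of $s$. By (a), $T(r)\times T(s)$ contains a $\pi$-Hall subgroup of $I$. So $S$ has an abelian $\pi$-Hall subgroup, and $\delta^*_\pi(S)=1$ by Lemma~\ref{l:hall}(1).

Otherwise let $r=\min\pi$ and $\tau=\pi\setminus\{r\}$. We claim that all primes in $\tau$ have the same type. If $r=2$, every pair $\{2,s\}$ satisfies (i). If $r$ is odd and $s<t$ in $\tau$ have different types, then (ii) gives $e(s)=s-1>r$. But then $\{r,s\}$ satisfies neither (i) nor (ii). This proves the claim.

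Thus $m=m(s)$, $T(s)$ and $N=N(s)$ do not depend on $s\in\tau$. Let $T\trianglelefteq N$ be the $\tau$-Hall subgroup of $T(s)^m$, and let $X$ be the image of $T\cap\Omega$ in $S$. If $k$ is the order of $q$ modulo the primes in $\tau$, then $|T(s)|_\tau=\Phi_k(q)_\tau$, and $X$ is the $\tau$-Hall subgroup of the subgroup of $S$ given by a Sylow $\Phi_k$-torus. So $X$ is intravariant by Lemma~\ref{l:tori}.

Let $Q$ be a Sylow $r$-subgroup of $N_S(X)$. Then $XQ$ is an intravariant solvable $\pi$-subgroup, and Lemmas~\ref{l:pairs} and~\ref{l:prod} give
$$|S:XQ|_\pi\le|I:N|_r\,|I:T|_\tau=|I:N|_r\prod_{s\in\tau}(m!)_s\pl D_\pi(S).$$
This proves Proposition~\ref{p:simple}.\qed

\section{The Proof of Theorem~\ref{t:main}}

Put $c=2c_1$, and let $S$ be a nonabelian composition factor of $G$. If $D_\pi(S)\ge2$, Proposition~\ref{p:simple} gives $\delta_\pi^*(S)\le D_\pi(S)^c$. If $S$ is $\pi$-critical, then $D_\pi(S)=1$ and it gives $\delta^*_\pi(S)\le2^c$.

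Suppose that $D_\pi(S)=1$ and $S$ is not $\pi$-critical. We claim that $\delta^*_\pi(S)=1$. Put $\sigma=\pi\cap\pi(S)$. For $|\sigma|\le1$ use Sylow's theorem, and for $|\sigma|\ge3$ use Lemma~\ref{l:hall}(4). For $\sigma=\{2,3\}$ the claim holds because $S$ is not $\pi$-critical. For any other pair it follows from Lemma~\ref{l:hall}(1)--(3).

By Lemma~\ref{l:ext}(1), the product of the numbers $D_\pi(S)$ over a composition series is at most $D_\pi(G)$. Proposition~\ref{p:red} now gives $\delta_\pi(G)\le(2^kD_\pi(G))^c$, and it gives \eqref{e:main} when $G$ has a $\{2,3\}$-Hall subgroup. Finally, $k=0$ when $\{2,3\}\not\subseteq\pi$.\qed

\section{The Proof of Theorem~\ref{t:sharp}}

It is well known that an outer automorphism can move every class of Hall subgroups; see \cite[Remark 1]{RV14}. We amplify this with a variant of B.H.~Neumann's twisted wreath product.

\begin{lemma}\label{l:twist} Let $S$ be simple, let $\sigma=\pi\cap\pi(S)$ consist of two primes, and let $\pi\ne\sigma$. Suppose that $S\le A\le\Aut(S)$, that $A/S$ is a $\sigma$-group, and that no $\sigma$-subgroup of $S$ of largest order has an $A$-invariant $S$-class. Then for every $d\ge1$ there are a finite group $G$, an integer $n$ and a prime $t\in\sigma$ such that
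$$\delta_\sigma(G)\le t^2\delta_\sigma(S)^n,\qquad\delta_\pi(G)>d\,\delta_\sigma(S)^n,$$
and $G$ has a Hall subgroup for every other pair of primes in $\pi$.
\end{lemma}

\begin{proof} Take $A$ minimal. As $A/S$ is solvable and nontrivial, $A$ has a normal subgroup $A_0\ge S$ of prime index $t\in\sigma$. Some largest $\sigma$-subgroup of $S$ has an $A_0$-invariant class. Take $r\in\pi\setminus\sigma$; it is odd, since it does not divide $|S|$. Let $h\ge d$ be a large power of $r$, and put
$$V=\mathbb F_t[x]/(1+x^{h/r}+x^{2h/r}+\dots+x^{(r-1)h/r}),\qquad K=V\rtimes R,$$
where $R$ is cyclic of order $h$ and its generator acts as multiplication by $x$. We need two properties of $K$.

First, $V$ has a subgroup $U$ of index $t^2$ containing none of the vectors $x^i$. Indeed, these $h$ vectors span $V$ and fall into disjoint sets of size $r$, and the defining relations say that each set has sum zero. Let $a,b$ be a basis of $\mathbb F_t^2$. Send three vectors of each set to $a,b,-a-b$, and the others in pairs to $a,-a$. This defines a linear map, and $U$ is its kernel.

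Second, every $L\le K$ of index at most $h$ contains $V$. Indeed, $x^{h/r}-1$ is invertible on $V$. So $R_0=LV\cap R$ acts semiregularly on the nonzero elements of $V/(L\cap V)$. If $L\cap V\ne V$, then $|K:L|=|V:L\cap V|\,h/|R_0|>h$.

Identify the additive subgroup $\langle x^0\rangle$ of $V$ with $A/A_0$, and put $n=|K|/t$. The action on the cosets of this subgroup gives the standard embedding $K\le(A/A_0)\wr\Sym_n$. Let $G$ be the preimage of $K$ in $A\wr\Sym_n$. It has normal subgroups $B=S_1\times\dots\times S_n\cong S^n$ and $M=A_0^n$. Here $G/M=K$, and $G/B$ is a solvable $\pi$-group. The stabilizer $K_j$ of the $j$th coordinate in $K$ is one of the groups $\langle x^i\rangle\le V$, and it maps isomorphically onto the $j$th copy of $A/A_0$.

A pair in $\pi$ other than $\sigma$ contains at most one prime divisor of $|B|$. So Lemma~\ref{l:ext}(2) and Sylow's theorem give a Hall subgroup of $G$ for that pair.

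Let $G_U$ be the preimage of $U$. Since $U\cap K_j=1$, the normalizer of $S_j$ in $G_U$ is $M$, which induces $A_0$ on $S_j$. Lemma~\ref{l:ext}(3) gives $\delta_\sigma(G_U)\le\delta_\sigma(S)^n$. Hence $\delta_\sigma(G)\le t^2\delta_\sigma(S)^n$.

Suppose that $H$ is a $\pi$-subgroup with $|G:H|_\pi\le d\,\delta_\sigma(S)^n$. Let $H_j$ be the projection of $H\cap B$ to $S_j$. Then
$$|G:HB|\prod_{j=1}^n\frac{|S_j:H_j|_\sigma}{\delta_\sigma(S)}\le d.$$
Every factor is at least $1$. So $|G:HB|\le d$, and the number of $j$ for which $H_j$ is not a largest $\sigma$-subgroup is bounded in terms of $d$ and $S$. Also $|M:(H\cap M)B|\le d$, so $H\cap M$ projects onto the $j$th copy of $A_0/S$ for all but at most $\log_2d$ values of $j$. If $h$, and hence $n$, is large, some $j$ avoids both kinds of exception.

By the second property, $HM/M$ contains $V\ge K_j$. Thus $N_H(S_j)$ maps onto the $j$th copy of $A/S$. But it normalizes $H_j$, so the class of $H_j$ is $A$-invariant, a contradiction.
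\end{proof}

We prove part (1) of the theorem. Let $S$ be $\pi$-critical, and let $A/S$ be a $\{2,3\}$-Hall subgroup of the solvable group $\Aut(S)/S$. If $A$ fixed a class of $\{2,3\}$-Hall subgroups of $S$, then $A$, and hence $\Aut(S)$, would have a $\{2,3\}$-Hall subgroup by Lemma~\ref{l:ext}(2). Lemma~\ref{l:hall}(5) would then give an intravariant one in $S$. So Lemma~\ref{l:twist} applies with $\delta_\sigma(S)=1$ and $t\le3$, and it yields the required groups.

Now let $\pi$ be finite and contain $2$ and $3$. By Dirichlet's theorem there is a prime $q\equiv7\pmod{144}$ with $q\equiv2\pmod t$ for all $t\in\pi\setminus\{2,3\}$. Then $S=PSL_2(q)$ has $|S|_\pi=24$ and no element of order $12$. By Dickson's list, its subgroups of order $24$ are isomorphic to $\Sym_4$ and form two classes, which are fused in $PGL_2(q)$. So $S$ is $\pi$-critical.

For part (2) let $S=PSL_3(4)$, so that $\sigma=\{2,5\}$. The maximal subgroups of $S$ are two classes of parabolic subgroups $2^4{:}\Alt_5$ and groups of orders $360$, $168$ and $72$ \cite{Atlas}. So the largest $\sigma$-subgroups have order $160$. They form two classes, distinguished by the unipotent radical that is normal in them, and a graph automorphism $\gamma$ of order $2$ interchanges these classes. Lemma~\ref{l:twist} with $A=S\langle\gamma\rangle$ gives, for every $d$, a group with $\delta_\pi(G)/D_\pi(G)>d/25$.\qed

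\begin{thebibliography}{99}
\bibitem{AW} Z.~Arad, M.~Ward. New criteria for the solvability of finite groups. {\it J. Algebra} \textbf{77} (1982), 234--246.
\bibitem{BM} M.~Brou\'e, G.~Malle. Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis. {\it Math. Ann.} \textbf{292} (1992), 241--262.
\bibitem{BK} A.A.~Buturlakin, A.P.~Khramova. A criterion for the existence of a solvable $\pi$-Hall subgroup in a finite group. {\it Comm. Algebra} \textbf{48} (2020), 1305--1313. Numbering as in arXiv:1810.05350.
\bibitem{CF} R.~Carter, P.~Fong. The Sylow $2$-subgroups of the finite classical groups. {\it J. Algebra} \textbf{1} (1964), 139--151.
\bibitem{Atlas} J.H.~Conway, R.T.~Curtis, S.P.~Norton, R.A.~Parker, R.A.~Wilson. {\it Atlas of Finite Groups}. Clarendon Press, 1985.
\bibitem{Dix} J.D.~Dixon. The Fitting subgroup of a linear solvable group. {\it J. Austral. Math. Soc.} \textbf{7} (1967), 417--424.
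\bibitem{Dor} L.~Dornhoff. Jordan's theorem for solvable groups. {\it Proc. Amer. Math. Soc.} \textbf{24} (1970), 533--537.
\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon. {\it The Classification of the Finite Simple Groups, Number 3}. Amer. Math. Soc., 1998.
\bibitem{Gross86} F.~Gross. On the existence of Hall subgroups. {\it J. Algebra} \textbf{98} (1986), 1--13.
\bibitem{Gross87} F.~Gross. Conjugacy of odd order Hall subgroups. {\it Bull. London Math. Soc.} \textbf{19} (1987), 311--319.
\bibitem{Gross95} F.~Gross. Odd order Hall subgroups of the classical linear groups. {\it Math. Z.} \textbf{220} (1995), 317--336.
\bibitem{Hall} P.~Hall. Theorems like Sylow's. {\it Proc. London Math. Soc.} (3) \textbf{6} (1956), 286--304.
\bibitem{MT} I.~Mundet i Riera, A.~Turull. Boosting an analogue of Jordan's theorem for finite groups. {\it Adv. Math.} \textbf{272} (2015), 820--836.
\bibitem{RV06} D.O.~Revin, E.P.~Vdovin. Hall subgroups of finite groups. {\it Contemp. Math.} \textbf{402} (2006), 229--263.
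\bibitem{RV14} D.O.~Revin, E.P.~Vdovin. Frattini argument for Hall subgroups. {\it J. Algebra} \textbf{414} (2014), 95--104.
\bibitem{SS} T.A.~Springer, R.~Steinberg. Conjugacy classes. In {\it Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. \textbf{131}, Springer, 1970, 167--266.
\bibitem{Sup} D.A.~Suprunenko. {\it Matrix Groups}. Amer. Math. Soc., 1976.
\bibitem{Tyu} V.N.~Tyutyanov. On a Hall hypothesis. {\it Ukrainian Math. J.} \textbf{54} (2002), 1181--1191.
\bibitem{VR11} E.P.~Vdovin, D.O.~Revin. Theorems of Sylow type. {\it Russian Math. Surveys} \textbf{66} (2011), 829--870.
\bibitem{Weir} A.J.~Weir. Sylow $p$-subgroups of the classical groups over finite fields with characteristic prime to $p$. {\it Proc. Amer. Math. Soc.} \textbf{6} (1955), 529--533.
\bibitem{YB} N.~Yang, A.A.~Buturlakin. A generalization of the Arad--Ward theorem on Hall subgroups. arXiv:2501.05865.
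\end{thebibliography}
\end{document}
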